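\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\HP}{{\mathbb H}P}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\Hom}{\mathop{\textrm{\rm Hom}}}
\newcommand{\cov}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}
\title{Connected covers and homological localizations of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

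\begin{abstract}
For every prime, every height $n\ge 1$ and every finite $m$, we construct an $n$-connected $m$-fold loop space $G$ whose $v_i$-periodic homotopy groups vanish for $i<n$, and for which the map from the $(n+1)$-connected cover to $G$ is not a $K(n)$-equivalence. This gives a negative answer, at all heights, to a question of Barkan, Heuts and Shi on parametric $T(n)$-equivalences. It also shows that their theorem on infinite loop spaces fails for any finite number of deloopings. Using connected covers in high dimensions, we further prove that a homological localization preserves nilpotent spaces if and only if it is the localization with respect to an ordinary homology theory.
\end{abstract}
\maketitle

\section{Introduction}
Localizations of spaces with respect to generalized homology theories were constructed by Bousfield in~\cite{Bou75}. Unlike ordinary homology, such a theory may fail to distinguish a space $X$ from its $k$-connected cover $X\cov{k}$. The fibre of $X\cov{k}\rightarrow X\cov{k-1}$ is $K(\pi_kX,k-1)$, and the space $K(\Z/p,j)$ is acyclic for the Morava $K$-theory $K(n)$ precisely when $j>n$ \cite{RW80}. The same holds for the telescope $T(n)$ \cite{CSY22}. Thus, if the homotopy groups of $X$ are finite $p$-groups, then $X\cov{k}\rightarrow X\cov{k-1}$ is a $T(n)$-equivalence for $k\ge n+2$.

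The case $k=n+1$ is more delicate. Bousfield showed that the map can fail to be an equivalence even for infinite loop spaces~\cite[Lemma 8.8]{Bou01}, but his example has nontrivial periodic homotopy groups at a height less than~$n$. For infinite loop spaces in which the lower heights vanish there are positive results, due to Kuhn for $K(n)$ \cite{Kuh06} and to Barkan, Heuts and Shi for $T(n)$ \cite{BHS26}.

The latter authors call a map $f\colon X\rightarrow Y$ a \emph{parametric $T(n)$-equivalence} if it induces an equivalence between the $\infty$-categories of local systems of $T(n)$-local spectra on $Y$ and on $X$. Suppose that the $v_i$-periodic homotopy groups of $X$ and $Y$ vanish for $i<n$. If $X$ and $Y$ are the infinite loop spaces of $p$-local spectra, then \cite[Theorem~1.6]{BHS26} states that $f$ is a parametric $T(n)$-equivalence if and only if it is a $v_n$-periodic equivalence and the Postnikov truncation $\tau_{\le n+1}f$ is an equivalence. Question~1 of \cite{BHS26} asks whether this characterization holds for arbitrary spaces, and it is answered there affirmatively in some special cases.

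Our first aim is to show that the answer is negative for every prime and every $n\ge 1$, and that it remains negative for $m$-fold loop maps, however large $m$ is (Theorem~\ref{main} and Corollary~\ref{question}). For $n\ge 2$, the map $f$ can be chosen to be an isomorphism on all homotopy groups but one, where it is the inclusion $0\rightarrow \Z/p$. The examples are built from two known ingredients. One is the family of infinite loop maps from Eilenberg-Mac\,Lane spaces to the units of Morava $E$-theory given by Hopkins and Lurie~\cite{HL13}. The other is Burklund's theorem that generalized Moore spectra can have any finite amount of commutativity~\cite{Bur22}. Smashing with such a Moore spectrum removes the lower heights, while the Eilenberg-Mac\,Lane space continues to map nontrivially to the units. We do not address Question~2 of~\cite{BHS26}.

Our second aim concerns covers in high dimensions and the preservation of nilpotent spaces. Localization and completion at a set of primes preserve nilpotent spaces~\cite{BK72}, and so do all cellularization functors (see the introduction of~\cite{CFFS15}). Ivanov and Kadantsev have recently found a localization of groups that takes a finite $p$-group to a group that is not nilpotent~\cite{IK26}. Passing to classifying spaces, one obtains a map $f$ for which $L_f$ does not preserve nilpotent spaces. That example does not decide what happens for Bousfield's functors~$L_E$. We prove in Theorem~\ref{nilp} that $L_E$ preserves nilpotent spaces only if it is the localization with respect to an ordinary homology theory. In particular, the localizations with respect to complex $K$-theory, $K(n)$ and $T(n)$, for $n\ge 1$, all fail to do so. As in Neisendorfer's theorem~\cite{Nei95}, the point is that a localization can recover low-dimensional homotopy groups from a highly connected cover.

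\section{Homology equivalences and periodic homotopy groups}

By a \emph{localization functor} we mean a functor $L=L_f$ on spaces in the sense of~\cite{Far96}. Examples are the nullification $P_W$ with respect to a space $W$ and the localization $L_E$ with respect to the homology theory of a spectrum $E$. A space $X$ is \emph{$L$-acyclic} if $LX$ is contractible. When $L=L_E$, we speak of $E$-acyclic spaces, $E$-local spaces and $E$-equivalences. All limits and colimits are homotopy limits and colimits, and $S$ denotes the sphere spectrum.

We will use the following closure properties from \cite[Chapter 1]{Far96}. Local spaces are closed under limits and retracts, and acyclic spaces are closed under filtered colimits. A map with connected target and $L$-acyclic fibre is an $L$-equivalence. The next lemma is well known; for homological localizations it goes back to~\cite{Bou82}.

\begin{lem}
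Let $L$ be a localization functor, $p$ a prime and $k\ge 1$.
\begin{itemize}
\item[{\rm (i)}] The space $K(\Z/p,k)$ is either $L$-acyclic or $L$-local.
\item[{\rm (ii)}] If it is $L$-acyclic, then so is every $(k-1)$-connected infinite loop space that has only finitely many nonzero homotopy groups, all of them finite $p$-groups.
\end{itemize}
\label{dicho}
\end{lem}
\begin{proof}
We have $LK(\Z/p,k)\simeq K(B,k)\times K(C,k+1)$ for some $\Z/p$-modules $B$ and $C$; see \cite[4.B]{Far96} and \cite{CRT16}. If this space is not contractible, then it has $K(\Z/p,k)$ or $K(\Z/p,k+1)$ as a retract. Since loop spaces of local spaces are local, this proves~(i).

For (ii), the path fibrations show inductively that $K(\Z/p,j)$ is acyclic for all $j\ge k$. The spaces in the statement are built from these by finitely many fibrations.
\end{proof}

Fix a prime $p$. For each $i\ge 1$, choose a finite pointed $p$-torsion space $V$ of type $i$ with a $v_i$ self-map $v\colon\Sigma^dV\rightarrow V$, as provided by~\cite{HS98}. Let $T(i)$ be the telescope of the induced self-map of the Spanier--Whitehead dual of~$V$. Every $T(i)$-equivalence is a $K(i)$-equivalence.

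\begin{defn}
The \emph{$v_i$-periodic homotopy groups} of a pointed space $X$ are
$$
v^{-1}\pi_j(X;V)=\mathop{\rm colim}\nolimits_k\,[\Sigma^{j+kd}V,X],\qquad j\in\Z.
$$
For $i=0$ we use the rational homotopy groups. A map of simply connected spaces is a \emph{$v_i$-periodic equivalence} if it induces an isomorphism on these groups.
\end{defn}

\begin{lem}
Let $i\ge 1$. Then the following hold:
\begin{itemize}
\item[{\rm (i)}] The maps $X\cov{k}\rightarrow X$ induce isomorphisms on $v_i$-periodic homotopy groups, and the $v_i$-periodic homotopy groups of $\Omega X$ are those of $X$, shifted by one.
\item[{\rm (ii)}] If $F$ is a finite spectrum of type $n>i$ and $E$ is any spectrum, then the $v_i$-periodic homotopy groups of $\Omega^\infty(E\wedge F)$ vanish.
\end{itemize}
\label{periodic}
\end{lem}
\begin{proof}
Part (i) follows from the definition, since $d>0$. The groups in (ii) are the homotopy groups of $T(i)\wedge E\wedge F$, and $T(i)\wedge F=0$ by the nilpotence theorem~\cite{HS98}.
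\end{proof}

The only fact about parametric equivalences that we need is \cite[Lemma~2.4]{BHS26}: a pointed map $f$ of connected spaces is a parametric $T(n)$-equivalence if and only if $\Omega f$ is a $T(n)$-equivalence.

\section{Eilenberg-Mac\,Lane spaces and units of ring spectra}
\label{units}

In this section we map an Eilenberg-Mac\,Lane space in dimension $n$ to the $(n+1)$-connected cover of the units of a suitable ring spectrum, by an iterated loop map.

Fix $n\ge 1$ and let $E_n$ be Morava $E$-theory of height $n$ over an algebraic closure of $\mathbb{F}_p$. It is a $K(n)$-local $\E_\infty$-ring with
$$
\pi_*E_n=W(\overline{\mathbb F}_p)[[u_1,\dots,u_{n-1}]][u^{\pm1}],\qquad |u|=2.
$$
For a finite abelian $p$-group $A$, write $A^*=\Hom(A,\Q/\Z)$. The following is a special case of \cite[Corollary 5.3.26]{HL13}, which builds on \cite{RW80}; see also~\cite{BCSY24}.

\begin{thm}[Hopkins--Lurie]
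There is an equivalence of commutative $E_n$-algebras
$$
L_{K(n)}(E_n\wedge K(A,n)_+)\simeq \prod\nolimits_{\chi\in A^*}E_n,
$$
natural in the finite abelian $p$-group $A$. $\hfill\qed$
\label{HL}
\end{thm}

Projection onto the factor indexed by $\chi$ gives a map of $\E_\infty$-rings $\Sigma^\infty K(A,n)_+\rightarrow E_n$. By adjunction~\cite{ABGHR14}, it corresponds to an infinite loop map
$$
\omega_\chi\colon K(A,n)\longrightarrow \GL_1(E_n).
$$
We also regard $\omega_\chi$ as an element of $E_n^0(K(A,n))$. By Theorem~\ref{HL}, the spectrum of maps from $K(A,n)_+$ to $E_n$ is a free $E_n$-module with basis $\{\omega_\chi\}_{\chi\in A^*}$. Naturality gives $\omega_{\chi\circ q}=q^*\omega_\chi$ for every homomorphism $q\colon A'\rightarrow A$. In particular, $\omega_0=1$.

Now fix $m\ge 1$. By \cite{Bur22}, there is a generalized Moore spectrum $F$ of type $n$ that admits an $\E_{m+1}$-ring structure. Put
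$$
R=E_n\wedge F.
$$
Then $E_n\rightarrow R$ is a map of $\E_{m+1}$-rings. The spectrum $R$ is $K(n)$-local because $F$ is finite, and it is nonzero by the K\"unneth formula for $K(n)$. Since $F$ is a finite $p$-torsion spectrum, there is an integer $e$ such that $p^e\pi_*R=0$. We denote by
$$
x_\chi\in \widetilde R^0(K(A,n))
$$
the image of $\omega_\chi-1$.

\begin{lem}
If $\chi\ne 0$, then $x_\chi\ne 0$.
\label{nonzero}
\end{lem}
\begin{proof}
Since $F$ is finite, $R^0(K(A,n))$ is a free $\pi_0R$-module on the images of the classes $\omega_\chi$. The ring $\pi_0R$ is nonzero, and $x_\chi$ is the difference of two distinct basis elements.
\end{proof}

\begin{defn}
Let $A$ be a finite abelian $p$-group and $\chi\in A^*$ a nonzero character. The pair $(A,\chi)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $n\ge 2$, or
\item[{\rm (ii)}] $n=1$, $A=\Z/p^r$ with $r>e$, and $\chi$ has order $p$.
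\end{itemize}
\end{defn}

Write $A$ as a direct sum of cyclic groups $\Z/p^a$, and let $M(A,n)$ be the corresponding wedge of Moore spaces $S^n\cup_{p^a}e^{n+1}$. There is a map $M(A,n)\rightarrow K(A,n)$ inducing the identity of $A$ on $H_n$.

\begin{lem}
If $(A,\chi)$ is admissible, then $x_\chi$ restricts to zero on $M(A,n)$.
\label{moore}
\end{lem}
\begin{proof}
Assume first that $n\ge 2$. The spectrum of pointed maps from $S^n\cup_{p^a}e^{n+1}$ to $E_n$ is $\Sigma^{-n-1}E_n/p^a$. On the homotopy groups of this spectrum, $K(1)$-localization has the effect of inverting $u_1$, which is not a zero divisor in $(\pi_*E_n)/p^a$. Hence the map
$$
\widetilde{E}_n^{\,0}(M(A,n))\longrightarrow [\Sigma^\infty M(A,n),L_{K(1)}E_n]
$$
is injective. The space $K(A,n)$ is $K(1)$-acyclic by \cite{RW80}, so every map from its suspension spectrum to $L_{K(1)}E_n$ is null. Therefore $\omega_\chi-1$ already restricts to zero in $\widetilde{E}_n^{\,0}(M(A,n))$.

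Assume now that $n=1$. Write $\chi=\chi'\circ q$, where $q\colon\Z/p^r\rightarrow\Z/p$ is the reduction. The homomorphism $q$ is realized by a map $M(\Z/p^r,1)\rightarrow M(\Z/p,1)$ of degree $1$ on the bottom cell and degree $p^{r-1}$ on the top cell. Since $\pi_1E_1=0$, the restriction of $\omega_{\chi'}-1$ to $M(\Z/p,1)$ is the pinch map to $S^2$ followed by some $c\in\pi_2E_1$. The restriction of $\omega_\chi-1=q^*(\omega_{\chi'}-1)$ to $M(\Z/p^r,1)$ is then the pinch map followed by $p^{r-1}c$. This element maps to zero in $\pi_2R$, because $r-1\ge e$.
\end{proof}

The space $\GL_1(R)$ is a grouplike $\E_{m+1}$-space, so it has an $(m+1)$-fold delooping $D=B^{m+1}\GL_1(R)$. Put $s=n+m+1$. The composite of $\omega_\chi$ with $\GL_1(E_n)\rightarrow \GL_1(R)$ deloops to a pointed map
$$
\psi\colon K(A,s)\longrightarrow D.
$$

\begin{prop}
If $(A,\chi)$ is admissible, then $\psi$ lifts to a pointed map
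$$
\varphi\colon K(A,s)\longrightarrow D\cov{s+1}.
$$
\label{lift}
\end{prop}
\begin{proof}
Since $K(A,s)$ is $(s-1)$-connected, $\psi$ lifts to $D\cov{s-1}$. It suffices to show that the composite
$$
\overline\psi\colon K(A,s)\longrightarrow D\cov{s-1}\longrightarrow \tau_{\le s+1}(D\cov{s-1})
$$
is null. Let $M=\Sigma^{m+1}M(A,n)$, and let $M\rightarrow K(A,s)$ be adjoint to the map $M(A,n)\rightarrow K(A,n)$. The restriction of $\psi$ to $M$ is adjoint to the restriction of
$$
1+x_\chi\colon K(A,n)\longrightarrow \GL_1(R)
$$
to $M(A,n)$, which is null by Lemma~\ref{moore}. As $M$ is $(s-1)$-connected, the restriction of $\overline\psi$ to $M$ is null as well.

The map $M\rightarrow K(A,s)$ is an isomorphism on $\pi_j$ for $j\le s$ and is surjective on $\pi_{s+1}$. Hence $K(A,s)$ is obtained from $M$ by attaching cells of dimension at least $s+2$. The target of $\overline\psi$ has no homotopy in those dimensions, so the nullhomotopy extends over $K(A,s)$.
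\end{proof}

\section{Connected covers of iterated loop spaces}

We now obtain our examples by looping the fibre of the map $\varphi$, and then we look more closely at height one.

\begin{thm}
Let $p$ be a prime and let $n,m\ge 1$. If $n\ge 2$, let $A$ be any nonzero finite abelian $p$-group. If $n=1$, let $A=\Z/p^r$ with $r$ sufficiently large in terms of $p$ and $m$. Then there is an $n$-connected $m$-fold loop space $G$ with the following properties:
\begin{itemize}
\item[{\rm (i)}] $\pi_{n+1}G\cong A$, and a fixed power of $p$ annihilates all the homotopy groups of~$G$.
\item[{\rm (ii)}] The $v_i$-periodic homotopy groups of $G$ vanish for $0\le i<n$.
\item[{\rm (iii)}] The map $G\cov{n+1}\rightarrow G$ is not a $K(n)$-equivalence, and hence it is not a $T(n)$-equivalence.
\end{itemize}
\label{main}
\end{thm}
\begin{proof}
We keep the notation of Section~\ref{units}. Choose $\chi$ such that $(A,\chi)$ is admissible, and let $G$ be the $m$-fold loop space of the fibre of the map $\varphi$ of Proposition~\ref{lift}. Put
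$$
H=\Omega^{m+1}(D\cov{s+1})\simeq \GL_1(R)\cov{n+1}.
$$
There is a fibre sequence
$$
K(A,n)\stackrel{j}{\longrightarrow} H\stackrel{g}{\longrightarrow} G\longrightarrow K(A,n+1),
$$
where $j=\Omega^{m+1}\varphi$. Since $H$ is $(n+1)$-connected, $G$ is $n$-connected, $\pi_{n+1}G\cong A$, and $g$ is the $(n+1)$-connected cover of $G$. For $k>n+1$ we have $\pi_kG\cong\pi_kR$. This proves (i), and also (ii) for $i=0$.

Subtracting $1$ identifies the identity component of $\GL_1(R)$ with the zero component of $\Omega^\infty R$. Thus $H\simeq(\Omega^\infty R)\cov{n+1}$ as pointed spaces, and the rest of (ii) follows from Lemma~\ref{periodic}.

The same identification gives a pointed map $H\rightarrow\Omega^\infty R$, that is, a class $y\in\widetilde R^0(H)$. Since $\varphi$ lifts $\psi$, we have $j^*y=x_\chi$. Suppose that $g$ is a $K(n)$-equivalence. Because $R$ is $K(n)$-local, there is then a class $z\in\widetilde R^0(G)$ with $g^*z=y$. But $g\circ j$ is null, so
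$$
x_\chi=j^*g^*z=0.
$$
This contradicts Lemma~\ref{nonzero} and proves (iii).
\end{proof}

\begin{cor}
For every prime $p$, every $n\ge 1$ and every $m\ge 0$, there is an $m$-fold loop map $f\colon X\rightarrow Y$ between spaces with $p$-torsion homotopy groups such that:
\begin{itemize}
\item[{\rm (i)}] The $v_i$-periodic homotopy groups of $X$ and $Y$ vanish for $0\le i<n$.
\item[{\rm (ii)}] The truncation $\tau_{\le n+1}f$ is an equivalence and $f$ is a $v_n$-periodic equivalence.
\item[{\rm (iii)}] The map $f$ is not a parametric $T(n)$-equivalence.
\end{itemize}
In particular, \cite[Question 1]{BHS26} has a negative answer at every prime and every positive height.
\label{question}
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $m+1$ in place of $m$. Let $Y=BG$, let $X=Y\cov{n+2}$, and let $f$ be the covering map. Both spaces are $(n+1)$-connected, so (i) and (ii) follow from Theorem~\ref{main} and Lemma~\ref{periodic}(i). The map $\Omega f$ is $G\cov{n+1}\rightarrow G$, which is not a $T(n)$-equivalence. This gives~(iii).
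\end{proof}

\begin{rem}
Theorem 1.6 of \cite{BHS26} also characterizes ordinary $T(n)$-equivalences between infinite loop spaces with vanishing lower heights, using $\tau_{\le n}$ in place of $\tau_{\le n+1}$. The map $G\cov{n+1}\rightarrow G$ shows that this characterization fails for $m$-fold loop maps too. Note that its source is equivalent, as a space, to the infinite loop space of a connective cover of~$R$.
\end{rem}

\begin{exmp}
For $n=1$ and $m=0$, a map as in Corollary~\ref{question} can be extracted from the classical fact that $S^3\cov{3}\rightarrow S^3$ is not a $K(1)$-equivalence. To recall the reason, consider the Wang sequence in complex $K$-theory of the fibration
$$
\CP^\infty\longrightarrow S^3\cov{3}\longrightarrow S^3.
$$
The Wang homomorphism is a derivation of $K^0(\CP^\infty)=\Z[[x]]$, so it kills $x^p$ modulo~$p$. Hence the reduction of $x^p$ extends to a class in $K^0(S^3\cov{3};\Z/p)$. This class is not constant on the fibre, so it does not come from~$S^3$.

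Now let $Y$ be the fibre of the rationalization $\HP^\infty_{(p)}\rightarrow K(\Q,4)$. It is $2$-connected, its homotopy groups are $p$-torsion, and $Y\cov{3}\simeq \HP^\infty_{(p)}\cov{4}$. Since $\Omega Y\rightarrow S^3_{(p)}$ is a mod $p$ homology equivalence, the loop map of $Y\cov{3}\rightarrow Y$ is not a $K(1)$-equivalence.
\end{exmp}

The next result shows that, at height one, some restriction on the group $A$ in Theorem~\ref{main} is necessary.

\begin{prop}
If $G$ is a simply connected loop space with $\pi_2G\cong\Z/p$, then $G\cov{2}\rightarrow G$ is a $K(1)$-equivalence.
\end{prop}
\begin{proof}
Write $\KU$ for $p$-complete complex $K$-theory and $B$ for $K(\Z/p,1)$. The line bundle of a character $\chi$ of $\Z/p$ defines an infinite loop map
$$
\lambda_\chi\colon B\longrightarrow\CP^\infty\longrightarrow \GL_1(\KU).
$$
These $p$ line bundles form a basis of $\KU^*(B)$. Hence the associated ring maps assemble into a $K(1)$-equivalence $\KU\wedge B_+\rightarrow\prod_\chi\KU$. It is $B$-equivariant if $B$ acts on the factor indexed by $\chi$ through $\lambda_\chi$.

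The principal fibration $G\cov{2}\rightarrow G$ is classified by a loop map $\kappa\colon G\rightarrow K(\Z/p,2)$. Taking colimits over $G$, we find that $\KU\wedge G\cov{2}_+$ is $K(1)$-equivalent to the sum of the Thom spectra $M_\chi$ of the maps $B\lambda_\chi\circ\kappa$. The projection to $M_0=\KU\wedge G_+$ is induced by the covering map. It remains to see that $M_\chi$ is $K(1)$-acyclic if $\chi\ne 0$.

Choose a map $\Sigma M(\Z/p,1)\rightarrow G$ that induces the given isomorphism on $\pi_2$. The Thom spectrum over $\Sigma M(\Z/p,1)$ is the cofibre of
$$
\lambda_\chi-1\colon \KU\wedge M(\Z/p,1)\longrightarrow\KU.
$$
If $\chi\ne 0$, then the first Chern class of $\lambda_\chi$ generates $H^2(M(\Z/p,1);\Z)$. The displayed map is therefore the pinch map to $\KU\wedge S^2$ followed by an equivalence. Its cofibre is $\KU$, and the map from $\KU$ to the cofibre is multiplication by~$p$.

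Since $B\lambda_\chi\circ\kappa$ is a loop map, $M_\chi$ is a ring spectrum, and we have just shown that its unit is divisible by $p$. Thus $p$ is invertible in $M_\chi$, which is therefore $K(1)$-acyclic.
\end{proof}

\section{Localization of nilpotent spaces}

In this section we determine which homological localizations preserve nilpotent spaces. Recall that a connected space is \emph{nilpotent} if its fundamental group is nilpotent and acts nilpotently on each higher homotopy group. The length of these actions may grow with the dimension. We will use connected covers to bring actions of all lengths into a single homotopy group of the localization.

For a local system of spectra $\N$ on a pointed space $B$, let $\Omega^\infty_B\N$ be the total space of the associated fibration over $B$, whose fibres are the spaces $\Omega^\infty\N_b$. This fibration has a zero section, on which we take the base point. We identify a spectrum with the corresponding constant local system.

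Let $\J_k$ be the local system on $S^1$ whose fibre is a wedge of $k$ sphere spectra, with generators $e_1,\dots,e_k$, and whose monodromy is
$$
te_i=e_i+e_{i+1}\quad\mbox{for $i<k$},\qquad te_k=e_k.
$$
Thus $\pi_0$ of its fibre is $\Z[t]/(t-1)^k$. Collapsing the last sphere gives a map $\J_{k+1}\rightarrow\J_k$ whose fibre has trivial monodromy. So there are fibre sequences of local systems
\begin{equation}
\J_{k+1}\longrightarrow\J_k\longrightarrow\Sigma S.
\label{jordan}
\end{equation}

\begin{lem}
Let $E$ be a spectrum and $N$ an $E$-local spectrum. For every $k\ge 1$, there are an $E$-local space $Z_k$ and a pointed map $\Omega^\infty_{S^1}(N\wedge\J_k)\rightarrow Z_k$ whose restriction to the fibre $\Omega^\infty N^k$ is injective on $\pi_j$ for all $j\ge 1$.
\label{detect}
\end{lem}
\begin{proof}
Let $\iota\colon S^1\rightarrow B$ be the $E$-localization of the circle. We construct local systems $\N_k$ on $B$, each a finite iterated extension of copies of $N$, such that $\iota^*\N_k\simeq N\wedge\J_k$. Start with $\N_1=N$.

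Given $\N_k$, we claim that $\iota^*$ identifies the spectrum of maps $\N_k\rightarrow\Sigma N$ over $B$ with the spectrum of maps $\iota^*\N_k\rightarrow\Sigma N$ over $S^1$. By induction on the number of extensions, it is enough to check this with $N$ in place of $\N_k$. In that case it holds because $S^1_+\wedge N\rightarrow B_+\wedge N$ is an $E$-equivalence and $\Sigma N$ is $E$-local. Therefore the map $N\wedge\J_k\rightarrow\Sigma N$ given by \eqref{jordan} extends to a map $\N_k\rightarrow\Sigma N$, and we define $\N_{k+1}$ as its fibre.

Put $Z_k=\Omega^\infty_B\N_k$. Then $Z_1=B\times\Omega^\infty N$, and $Z_{k+1}$ is the fibre of a map $Z_k\rightarrow\Omega^\infty\Sigma N$. Infinite loop spaces of $E$-local spectra are $E$-local, so every $Z_k$ is $E$-local. The map $\Omega^\infty_{S^1}(N\wedge\J_k)\rightarrow Z_k$ over $\iota$ is an equivalence on fibres. Finally, the inclusion of the fibre into $Z_k$ is injective on homotopy groups, since $Z_k\rightarrow B$ has a section.
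\end{proof}

\begin{prop}
Let $L$ be a localization functor, $p$ a prime and $d\ge 2$. Assume the following:
\begin{itemize}
\item[{\rm (i)}] The space $K(\Z/p,d-1)$ is $L$-acyclic.
\item[{\rm (ii)}] There is a spectrum $E$ with $E\wedge S/p\ne 0$ such that every $E$-local space is $L$-local.
\end{itemize}
Then there is a nilpotent space $X$, with $\pi_1X\cong\Z$ and with finite $p$-groups as higher homotopy groups, such that $\pi_1LX$ does not act nilpotently on $\pi_dLX$.
\label{nonnil}
\end{prop}
\begin{proof}
Let $Q=\Sigma^dS/p$, whose homotopy groups are finite $p$-groups, and let $Q_k$ be its $(d+k)$-connected cover. Define
$$
X=\Omega^\infty_{S^1}\Big(\bigvee\nolimits_{k\ge 1}Q_k\wedge\J_k\Big)
\quad\mbox{and}\quad
X'=\Omega^\infty_{S^1}\Big(\bigvee\nolimits_{k\ge 1}Q\wedge\J_k\Big).
$$
Both spaces have infinite cyclic fundamental group, and a generator acts on their higher homotopy groups through $t$. For $j\ge 2$, only the summands with $k<j-d$ contribute to $\pi_jX$. Hence $\pi_jX$ is a finite $p$-group annihilated by $(t-1)^j$, and $X$ is nilpotent.

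The fibre of the natural map $X\rightarrow X'$ is
$$
\Omega^\infty\Big(\bigvee\nolimits_{k\ge 1}(\Sigma^{-1}\tau_{\le d+k}Q)^k\Big).
$$
This is a filtered colimit of spaces that are $L$-acyclic by assumption (i) and Lemma~\ref{dicho}(ii). It follows that $LX\simeq LX'$.

Let $N=L_EQ\simeq\Sigma^d(L_ES)/p$. We claim that $\Z/p=\pi_dQ\rightarrow\pi_dN$ is injective. Otherwise the unit of the ring $\pi_0L_ES$ would be divisible by $p$. Then $N$ would be zero, contrary to the assumption $E\wedge S/p\ne 0$.

Now, as a $\Z[t^{\pm1}]$-module,
$$
\pi_dX'\cong\bigoplus\nolimits_{k\ge 1}(\Z/p)[t]/(t-1)^k.
$$
By the claim and Lemma~\ref{detect}, the composite
$$
X'\longrightarrow\Omega^\infty_{S^1}(Q\wedge\J_k)\longrightarrow\Omega^\infty_{S^1}(N\wedge\J_k)\longrightarrow Z_k
$$
is injective on the $k$-th summand of $\pi_dX'$. Since $Z_k$ is $L$-local, this composite factors through $LX'$. So each summand embeds in $\pi_dLX'$, compatibly with the action of~$t$. Thus no power of $t-1$ annihilates $\pi_dLX'\cong\pi_dLX$.
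\end{proof}

For a set of primes $P$, we denote by $\Z_P$ the subring of $\Q$ in which the primes outside $P$ are inverted.

\begin{thm}
Let $E$ be any spectrum. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $L_EX$ is nilpotent for every nilpotent space $X$.
\item[{\rm (ii)}] $L_EX$ is nilpotent for every nilpotent space $X$ with $\pi_1X\cong\Z$ and finite higher homotopy groups.
\item[{\rm (iii)}] If $p$ is a prime with $E\wedge S/p\ne 0$, then none of the spaces $K(\Z/p,k)$, $k\ge 1$, is $E$-acyclic.
\item[{\rm (iv)}] The $E$-equivalences of spaces are the $H_*(-;C)$-equivalences, where $C=\Z_P$ or $C=\bigoplus_{p\in P}\Z/p$ for some set of primes $P$.
\end{itemize}
\label{nilp}
\end{thm}
\begin{proof}
It is clear that (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{nonnil}. If (iv) holds, then on nilpotent spaces $L_E$ is localization or completion at $P$ \cite[\S4]{Bou75}. Both of these preserve nilpotency (see \cite{BK72} or \cite{MP12}), so (iv) implies~(i).

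Assume (iii), and let $P$ be the set of primes $p$ for which $E/p=E\wedge S/p$ is nonzero. A spectrum is zero if and only if its rationalization and all its reductions modulo primes are zero. Hence a map is an $E$-equivalence if and only if it is an $(E\wedge H\Q)$-equivalence and an $E/p$-equivalence for every $p\in P$.

Fix $p\in P$. The spectrum $\Sigma^\infty K(\Z/p,k)$ becomes zero when $p$ is inverted, so if it were $E/p$-acyclic it would be $E$-acyclic. By (iii) and Lemma~\ref{dicho}(i), every $K(\Z/p,k)$ is therefore $E/p$-local. Thus every $E/p$-equivalence of spaces is a mod $p$ homology equivalence. Conversely, by the Hurewicz theorem, a mod $p$ homology equivalence of spaces becomes a stable equivalence after smashing with $S/p$, so it is an $E/p$-equivalence.

This proves (iv), with $C=\Z_P$ if $E\wedge H\Q\ne 0$ and $C=\bigoplus_{p\in P}\Z/p$ otherwise.
\end{proof}

\begin{exmp}
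For $n\ge 1$, the space $K(\Z/p,n+1)$ is acyclic for $K(n)$ and for $T(n)$. For each of these theories $E$, Proposition~\ref{nonnil} gives a nilpotent space $X$ of finite type such that the action of $\pi_1L_EX$ on $\pi_{n+2}L_EX$ is not nilpotent. Since $K(\Z/p,2)$ is acyclic for complex $K$-theory, for that theory the failure already occurs in~$\pi_3$.
\end{exmp}

\begin{exmp}
Let $W$ be a connected space that is $K(1)$-acyclic at $p$ and has nonzero reduced mod $p$ homology, such as a finite complex of type at least $2$. For large $k$ the space $K(\Z/p,k)$ is not $W$-null, so it is $P_W$-acyclic by Lemma~\ref{dicho}(i). Moreover, every $K(1)$-local space is $W$-null. Hence Proposition~\ref{nonnil} applies with $E=K(1)$, and the nullification functor $P_W$ does not preserve nilpotent spaces.
\end{exmp}

\end{document}
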